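\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\gep}{\varepsilon}
\newcommand{\hw}{h_{\mathrm w}}
\newcommand{\bk}[1]{\langle#1\rangle}

\begin{document}
\title[Ising films with opposing walls]{A note on the
localization--delocalization transition for Ising films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an Ising film between opposing walls has an interface
localization--delocalization transition, as predicted by Parry and Evans, in
every dimension $d\geq3$ and at every subcritical temperature. The interface
detaches from the walls exactly at the wetting field of the half-space model.
Above a second threshold, strictly smaller than the bulk coupling, its mean
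position stays at bounded distance from the midplane in every Gibbs state. For
walls made of frozen spins this distance is asymptotically at most half a
lattice spacing.
\end{abstract}
\maketitle

\section{Introduction}

Consider an Ising film below the bulk critical temperature, with one wall
favoring the plus phase and the other favoring the minus phase. Parry and Evans
\cite{PE} predicted that the two bulk phases need not coexist in such a film,
however thick it is. If the walls are partially wet, the interface should be
bound to one of them, which gives two states with opposite bulk magnetizations.
If they are completely wet, it should be repelled to the middle, and the film
should be unmagnetized. Coexistence would thus end near the wetting temperature
instead of the critical one. This localization--delocalization transition has
been much studied in mean-field theory and by simulation, see e.g.\
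\cite{SOI,BLF}. The planar strip can be solved exactly \cite{MS}, but it has no
phase transition at finite width. For $d\geq3$, rigorous results are available
for a single wall \cite{FP}; see \cite{IV} for a survey, including work at low
temperature. Repulsion towards the middle layer has been investigated for height
functions \cite{BEF,MP}. To our knowledge, the transition had not been
established for the Ising film itself. One difficulty is that, under complete
wetting, all macroscopic positions of the interface have the same limiting
surface free energy, so that surface order large deviations do not locate it.

Here we prove that the transition exists for all $d\geq3$ and all subcritical
temperatures. No expansion is used, and we do not need to know whether the
interface is rigid or rough. Localization follows from chessboard estimates
\cite{FILS}, Pisztora's coarse graining \cite{Pi}, and a form of the minimal
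section argument \cite{Bo1} based on correlation inequalities. To center the
interface we slide one wall continuously through a lattice spacing and apply the
uniqueness criterion of Lebowitz and Martin-L\"of \cite{LM} along the way.
Related comparisons of a state with its translate appear in \cite{FP,Sh}. Weaker
walls are then handled by a spin version of Chalker's argument \cite{Ch}, used
for gradient fields in \cite{CV}, in which the entropy of extra layers outweighs
a weak attraction.

\section{Results}

Let $d\geq3$ and $\beta>\beta_c(d)$, and let $m^*>0$ be the spontaneous
magnetization. We write sites as $x=(i,k)$ with $i\in\bbZ^{d-1}$, call $k=x_d$
the layer of $x$, and set $o=(0,1)$. The film of thickness $L$ with wall field
$h\geq0$ has spins $\sigma_x=\pm1$ on $\bbZ^{d-1}\times\{1,\dots,L\}$, formal
Hamiltonian
$$
H(\sigma)=-\sum_{\bk{x,y}}\sigma_x\sigma_y
-h\sum_{x_d=1}\sigma_x+h\sum_{x_d=L}\sigma_x\,,
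$$
and Gibbs weight $e^{-\beta H}$. The first sum runs over nearest neighbor pairs.
The value $h=1$ corresponds to frozen plus spins below the film and frozen minus
spins above it.

By the FKG inequality there are a largest and a smallest Gibbs state,
$\mu^+_{L,h}$ and $\mu^-_{L,h}$, obtained with plus and minus lateral boundary
conditions. They are invariant under horizontal translations, and they are
exchanged by flipping the spins and reflecting in the midplane. The order
parameter is
$$
M_L(h)=\sum_{k=1}^L\mu^+_{L,h}(\sigma_{(0,k)})\geq0\,.
$$
In \emph{every} Gibbs state, the expected sum of the spins on any vertical line
lies in $[-M_L(h),M_L(h)]$. A step from $m^*$ to $-m^*$ at height $t$ above the
midplane would give the sum $2m^*t$. Thus $M_L(h)/2m^*$ is the largest possible
mean displacement of the interface, in the sense of Gibbs' dividing surface.

We also need the half-space model on the layers $k\geq1$, with field $h$ on the
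first layer. Let $\nu_h^\pm$ be its largest and smallest Gibbs states, and put
$$
D(h)=\nu_h^+(\sigma_o)-\nu_h^-(\sigma_o)\,,\qquad
\tau(h)=\beta\int_0^hD(s)\dd s\,.
$$
Fr\"ohlich and Pfister \cite{FP} proved the following. The function $D$ is
nonincreasing on $[0,\infty)$. There is a \emph{wetting field}
$\hw=\hw(\beta)\in(0,1]$ such that $D>0$ on $[0,\hw)$, while $\nu_h^+=\nu_h^-$
for $h>\hw$ and for $h=1$. Finally, $\tau(1)$ is the surface tension of a
horizontal interface. In particular $\hw\geq\tau(1)/2\beta$, which tends to $1$
as $\beta\to\infty$.

The first theorem identifies the field at which the interface leaves the walls.

\begin{thm}\label{thm_loc}
Let $d\geq3$ and $\beta>\beta_c(d)$.
\begin{enumerate}
\item If $0\leq h<\hw$, then
$$
\lim_{L\to\infty}\frac{M_L(h)}L=m^*
\qquad\text{and}\qquad
\limsup_{L\to\infty}\mu^-_{L,h}(\sigma_o)<\nu_h^+(\sigma_o)\,.
$$
\item If $h>\hw$ or $h=1$, then every sequence of Gibbs states of the film
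converges locally to $\nu_h^+$ as $L\to\infty$.
\end{enumerate}
\end{thm}

In the first case, $\mu^-_{L,h}$ is filled by the minus phase, whose presence is
felt at the lower wall. In the second case, each wall sees only the phase it
favors. The next theorem locates the interface. Define $h_*=h_*(\beta)$ by
$$
e^{-2\beta h_*}=\nu_1^+\bigl(e^{-2\beta\sigma_o}\bigr)\,.
$$
Since $\sigma_o=-1$ has positive probability, $h_*<1$.

\begin{thm}\label{thm_mid}
Let $d\geq3$ and $\beta>\beta_c(d)$.
\begin{enumerate}
\item For all $L\geq2$ we have $M_{L-1}(1)+M_L(1)\leq1$. Moreover,
$$
\limsup_{L\to\infty}\,\bigl(M_{L-1}(1)+M_L(1)\bigr)\leq m^*\,.
$$
\item If $h>h_*$, then $\sup_LM_L(h)<\infty$.
\end{enumerate}
\end{thm}

At every subcritical temperature, the spontaneous magnetization $M_L/L$ of a
thick film therefore passes from $m^*$ to $0$ as $h$ increases from $0$ to $1$.
In particular $\hw\leq h_*$. The transition also occurs on heating. Indeed, fix
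$h\in(h_*(\beta_c),1)$. For large $\beta$ we have $h<\hw(\beta)$, so that
$M_L/L\to m^*$. On the other hand $\nu_1^+(\sigma_o)$, and hence $h_*$, is
right-continuous in $\beta$. So $M_L/L\to0$ on a whole interval of temperatures
below the bulk critical one.

\medskip
\noindent
{\bf Remarks:} 1. Theorem~\ref{thm_mid} cannot be improved to uniqueness of the
Gibbs state. For odd $L$ and any $h\geq0$, van Beijeren's inequality \cite{vB}
bounds the magnetization of the middle layer under $\mu^+_{L,h}$ from below by
the spontaneous magnetization $m^*_{d-1}$ of $\bbZ^{d-1}$. Each pair of mirror
layers contributes a nonnegative amount to $M_L$, so $M_L(h)\geq m^*_{d-1}$. The
bounds in part~(1) are thus sharp as $\beta\to\infty$.\\
2. We do not prove the whole of the Parry--Evans picture. For $\hw<h\leq h_*$ we
show that the interface detaches from both walls, but not that it goes to the
middle. Whether $M_L(h)/L\to0$ in this range remains open, as does the case
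$h=\hw$. We also make no claim about the fluctuations around the mean position.

\section{Proof of Theorem~\ref{thm_loc}}

We use repeatedly the following consequence of the DLR equations and the FKG
inequality, which we call \emph{box comparison}. On a finite box inside the
system, any Gibbs measure lies stochastically between the measures of that box
with minus and plus boundary conditions.

Taking large boxes resting on the lower wall, we see that every local limit of
Gibbs states of the film lies between $\nu_h^-$ and $\nu_h^+$. This proves
part~(2). Taking large boxes away from the walls gives
$\limsup M_L/L\leq m^*$. It remains to prove the other bounds in part~(1), and
we fix $h<\hw$ from now on.

\subsection*{Free energies}
We work on $(\bbZ/N\bbZ)^{d-1}\times\{1,\dots,L\}$ and set $A=N^{d-1}$. The
symbol $o(1)$ denotes errors that vanish when first $N\to\infty$ and then
$L\to\infty$. For $f\in\bbR^L$ let
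$$
Z(f)=\sum_\sigma\exp\Bigl(\beta\sum_{\bk{x,y}}\sigma_x\sigma_y
+\beta\sum_xf_{x_d}\sigma_x\Bigr)\,,
$$
and let $m_k(f)$ be the corresponding magnetization in layer $k$. We write
$e_1,\dots,e_L$ for the basis vectors of $\bbR^L$, and $P$ for the measure with
$f=he_1-he_L$. For $a,b\in[0,\infty)^L$ define
$$
\Delta(a,b)=\frac1A\log\frac{Z(a+b)}{Z(a-b)}\,.
$$
Spin flip symmetry gives $\Delta(a,b)=\Delta(b,a)$ and $\Delta(0,b)=0$. By FKG,
\begin{equation}\label{eq_der}
\frac{\partial\Delta}{\partial a_k}(a,b)
=\beta\bigl(m_k(a+b)-m_k(a-b)\bigr)\geq0\,.
\end{equation}
Lebowitz' inequality (\cite{Le}, see also \cite{FP}) states that the covariance
of two spins in a field $f$ is at most their covariance in a field $f'$ whenever
$|f'|\leq f$ pointwise. Hence the derivative \eqref{eq_der} is nonincreasing in
each coordinate of $a$. The same properties hold with $a$ and $b$ exchanged.
Infinite entries, which freeze a layer, are understood as monotone limits.

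Integrating \eqref{eq_der} and using box comparison, we get
\begin{equation}\label{eq_upper}
\Delta(he_1,he_L)\leq\tau(h)+o(1)\,.
\end{equation}
The next lemma says that a weak field spread over many layers is almost as
effective as a frozen layer. For an interval $I\subset\{1,\dots,L\}$, let
$g_I=|I|^{-1}\sum_{k\in I}e_k$.

\begin{lem}\label{lem_diffuse}
For every $\delta>0$ there is $c=c(\delta,\beta,d)$ such that
\begin{align}
\Delta(cg_I,cg_J)&\geq\tau(1)-\delta-O(L/N)
&&\text{if }I\cap J=\emptyset\,,\label{eq_two}\\
\Delta(se_1,cg_J)&\geq\tau(s)-\delta-O(L/N)
&&\text{if }1\notin J,\ s\in[0,1]\,,\label{eq_one}
\end{align}
uniformly in $s$ and in the intervals $I,J$.
\end{lem}

\begin{proof}
We first treat frozen layers. For $k\geq2$ we claim that
\begin{equation}\label{eq_frozen}
\Delta(se_1,\infty e_k)\geq\tau(s)-O(L/N)\,.
\end{equation}
The layers above $k$ cancel in the ratio, by spin flip symmetry. In the layers
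below $k$, replace the periodic boundary condition by the plus one in the
numerator and by the minus one in the denominator. This changes $\Delta$ by
$O(L/N)$. The new expression vanishes at $s=0$, and its derivative in $s$ is at
least $\beta D(s)$ by FKG. This proves \eqref{eq_frozen}. It follows that
\begin{equation}\label{eq_frozen2}
\Delta(\infty e_j,\infty e_k)\geq\tau(1)-O(L/N)\,,\qquad j\neq k\,.
\end{equation}
Indeed, the left side equals $\Delta(e_1,\infty e_{|k-j|})$ if $|k-j|\geq2$, and
it equals $2\beta\geq\tau(1)$ if $|k-j|=1$.

Now let $a\geq0$ be supported entirely below $J$ or entirely above $J$, and let
$b=cg_J$. Flipping all spins on one side of a horizontal plane that separates
the two supports shows that $\Delta(a,b)\leq2\beta$. The function
$t\mapsto\Delta(a,tb)$ is concave and vanishes at $0$, so its derivative at
$t=1$ is at most $2\beta$. Consequently there is $k\in J$ with
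$\partial\Delta/\partial b_k\,(a,b)\leq2\beta/c$. For any $u>0$, monotonicity
and concavity give
$$
\Delta(a,ue_k)\leq\Delta(a,b+ue_k)\leq\Delta(a,b)+2\beta u/c\,.
$$
Since $a_k=0$, both $m_k(ve_k+a)$ and $m_k(ve_k-a)$ lie in
$[\tanh\beta(v-2d),1]$. Therefore
$$
\Delta(a,\infty e_k)\leq\Delta(a,ue_k)
+\beta\int_u^\infty\bigl(1-\tanh\beta(v-2d)\bigr)\dd v\,.
$$
Choosing first $u$ and then $c$ large, we obtain
\begin{equation}\label{eq_freeze}
\Delta(a,cg_J)\geq\min_{k\in J}\Delta(a,\infty e_k)-\delta/2\,.
\end{equation}
The choice of $c$ does not depend on $a$, so \eqref{eq_freeze} also holds when
$a$ has an infinite entry. Together with \eqref{eq_frozen} it gives
\eqref{eq_one}. Applying it to each argument in turn and then using
\eqref{eq_frozen2} gives \eqref{eq_two}.
\end{proof}

These bounds enter through the exponential Chebyshev inequality. Let
$w=he_1+he_L$ and $a,b\geq0$. If $\sum_x(a-b)_{x_d}\sigma_x\geq tA$ on an event
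$E$, then
$$
P(E)\leq e^{-\beta tA}\,\frac{Z(he_1+a-he_L-b)}{Z(he_1-he_L)}\,.
$$
By the definition of $\Delta$, its monotonicity and \eqref{eq_upper}, this yields
\begin{equation}\label{eq_tilt}
\frac1A\log P(E)\leq-\beta t+\frac1A\log\frac{Z(w+a+b)}{Z(w)}
-\Delta(he_1+a,b)+\tau(h)+o(1)\,.
\end{equation}

\subsection*{Bad columns}
The function $s\mapsto\nu_s^+(\sigma_o)$ is right-continuous, being a decreasing
limit of continuous nondecreasing functions. Also, $D$ is bounded away from $0$
on a right neighborhood of $h$. We can thus choose $h'\in(h,\hw)$ and a number
$\bar m$ with
$$
\nu^-_{h'}(\sigma_o)<\bar m<\nu_h^+(\sigma_o)\,.
$$
Set
$$
\gamma=\min\bigl\{\tau(1)-\tau(h),\
\beta(h'-h)\bigl(\bar m-\nu^-_{h'}(\sigma_o)\bigr)\bigr\}>0\,.
$$
Take $c$ from Lemma~\ref{lem_diffuse} with $\delta=\gamma/4$, and take any
$\gep\in(0,m^*/8)$ with $2\beta c\gep\leq\gamma/4$.

Let $r=\lceil\log L\rceil$ and $K=\lfloor L/r\rfloor$, and let $N$ be a multiple
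of $2r$. A \emph{column} is a set
$$
C_i=\bigl(i+\{0,\dots,r-1\}^{d-1}\bigr)\times\{1,\dots,L\}\,.
$$
It contains cubes $Q_1,\dots,Q_K$ of side $r$, where $Q_k$ occupies the layers
$I_k=\{(k-1)r+1,\dots,kr\}$. A cube is \emph{positive} if its average spin is
within $\gep$ of $m^*$, \emph{negative} if it is within $\gep$ of $-m^*$, and
\emph{impure} otherwise. Let $X$ be the average spin of the column, and $Y$ the
average spin of its first layer. The column is \emph{bad} if one of the
following events occurs:
\begin{itemize}
\item $B_0$: more than $\gep K$ of its cubes are impure;
\item $B_{jk}$, $j\neq k$: $Q_j$ is positive and $Q_k$ is negative;
\item $B'_k$, $k\geq2$: $Q_k$ is negative and $Y>\bar m$.
\end{itemize}
In a column that is not bad, all cubes other than the impure ones have the same
sign, which we call the sign of the column. For large $L$,
\begin{equation}\label{eq_good}
\begin{aligned}
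&|X-m^*|\leq4\gep&&\text{in a positive column,}\\
&|X+m^*|\leq4\gep\ \text{ and }\ Y\leq\bar m&&\text{in a negative column.}
\end{aligned}
\end{equation}

A \emph{grid} is the family of columns $C_i$ with $i$ in a given residue class
modulo $r$. The events above are invariant under the horizontal reflections of a
column. For any such event $B$, let $\bar B$ be the event that $B$ occurs in all
columns of a grid, and put $z(B)=P(\bar B)^{r^{d-1}/A}$. The measure $P$ is
reflection positive with respect to vertical planes bisecting bonds. By the
chessboard estimate, $B$ occurs in $n$ given columns of one grid with
probability at most $z(B)^n$, and $z(B\cup B')\leq z(B)+z(B')$; see \cite{FILS}
and \cite[Section~5]{Bi}.

\begin{lem}\label{lem_bad}
If $L$ is large and $N$ is large in terms of $L$, then
$z(\mathrm{bad})\leq e^{-\gamma r^2/4}$.
\end{lem}

\begin{proof}
The field $cg_{I_k}$ has size $c/r\to0$. Moreover, for fixed $n$, only a
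vanishing fraction of the layers in $I_k$ are within distance $n$ of a wall. Box
comparison then shows that turning on this field increases $A^{-1}\log Z$ by at
most $\beta cm^*+o(1)$. This holds uniformly in $k$, also in the presence of
wall fields and of another field $cg_{I_j}$. In the same way, raising the field
on the first layer from $h$ to $h'$ increases $A^{-1}\log Z(w)$ by at most
$\beta\int_h^{h'}\nu_s^+(\sigma_o)\dd s+o(1)$.

For $\bar B_{jk}$ we apply \eqref{eq_tilt} with $a=cg_{I_j}$, $b=cg_{I_k}$ and
$t=2c(m^*-\gep)$. By monotonicity of $\Delta$ and \eqref{eq_two},
$$
\frac1A\log P(\bar B_{jk})\leq2\beta c\gep+\delta-\tau(1)+\tau(h)+o(1)
\leq-\frac\gamma2+o(1)\,.
$$
For $\bar B'_k$ we take $a=(h'-h)e_1$, $b=cg_{I_k}$ and
$t=(h'-h)\bar m+c(m^*-\gep)$. By \eqref{eq_one},
\begin{align*}
\frac1A\log P(\bar B'_k)
&\leq\beta c\gep+\delta
+\beta\int_h^{h'}\bigl(\nu_s^+(\sigma_o)-\bar m\bigr)\dd s
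-\tau(h')+\tau(h)+o(1)\\
&=\beta c\gep+\delta
-\beta\int_h^{h'}\bigl(\bar m-\nu_s^-(\sigma_o)\bigr)\dd s+o(1)
\leq-\frac\gamma2+o(1)\,.
\end{align*}
Each of these events, of which there are at most $K^2\leq e^{2r}$, thus satisfies
$z\leq e^{-\gamma r^{d-1}/3}$.

To treat $B_0$, consider first the measure with $f=0$ and its random-cluster
representation. We use Pisztora's theorem \cite{Pi}. It applies for all
$\beta>\beta_c$ by \cite{Bo2}, and the free and wired percolation probabilities
both equal $m^*$ by \cite{Bo3}. It provides $\ell=\ell(\gep)$ for which the
following event has probability tending to $1$ as $r\to\infty$, uniformly in the
boundary condition on a cube $Q$ of side $r$:
\begin{quote}
the bond configuration restricted to $Q$ has a cluster whose density is within
$\gep/4$ of $m^*$, and its other clusters of diameter greater than $\ell$ have
total density at most $\gep/4$.
\end{quote}
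Call $Q$ regular if this event occurs. The clusters of diameter at most $\ell$
that touch the boundary of $Q$ have density $O(\ell/r)$. The remaining ones are
clusters of the whole configuration, and they receive independent uniform signs.
Given the bonds, the sum $S_Q$ of their spins has mean zero and variance at most
$(\ell+1)^dr^d$, and these sums are independent for disjoint cubes. For large
$r$, a regular cube can be impure only if $|S_Q|>\gep r^d/4$. By the domain
Markov property and Chebyshev's inequality, $n$ given disjoint cubes are
therefore all impure with probability at most $\kappa^n$, where $\kappa\to0$ as
$r\to\infty$.

The density of $P$ with respect to the measure with $f=0$ is at most
$e^{4\beta hA}$. Summing over the choices of impure cubes in each column, we find
$$
z(B_0)\leq e^{4\beta hr^{d-1}}(2\kappa^\gep)^K\,.
$$
This is less than $e^{-\gamma r^{d-1}/3}$ for large $L$, because
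$K/r^{d-1}\to\infty$. The lemma follows from the subadditivity of $z$, since
$d-1\geq2$.
\end{proof}

\subsection*{The Peierls argument}
Consider the columns $C_{ru}$ with $u$ in a coordinate plane
$\bbZ^2\subset\bbZ^{d-1}$. Call an edge $\{u,v\}$ of $\bbZ^2$ \emph{broken} if
one of the $r+1$ columns $C_i$, with $i$ on the segment from $ru$ to $rv$, is
bad. Moving a column by one lattice step changes $X$ by at most $2/r$. By
\eqref{eq_good}, the columns at the ends of an unbroken edge then have the same
sign.

Suppose that $n$ given edges are broken, and select a bad column for each. There
are at most $(r+1)^n$ selections. A column serves at most four edges, and at
most $2r$ grids are involved, so one grid contains at least $n/8r$ of the
selected columns. By Lemma~\ref{lem_bad}, the $n$ edges are all broken with
probability at most $\rho^n$, where
$$
\rho=(r+1)e^{-\gamma r/32}\longrightarrow0\qquad(L\to\infty)\,.
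$$

Let $\mu$ be a limit point of $P$ as $N\to\infty$. It is a Gibbs state of the
film and satisfies the same bound. For small $\rho$, the duals of the broken
edges almost surely contain no infinite path. So if $0$ and $v$ are not joined
by unbroken edges, one of them is surrounded by a circuit of such dual edges.
This has probability $O(\rho)$, uniformly in $v$.

Let $G_v$ be the event that $C_{rv}$ is negative. The law of $X$ under $\mu$ is
symmetric and bad columns are rare, so $\mu(G_v)\geq1/3$ for large $L$. Hence
$\mu(G_0\mid G_v)\geq1-O(\rho)$. On the other hand, box comparison gives
$$
\mu^-_{L,h}(F)\leq\liminf_{|v|\to\infty}\mu(F\mid G_v)
$$
for every increasing local function $F$. We apply this to the averages $X$ and
$Y$ of the column $C_0$. By \eqref{eq_good},
$$
-\frac{M_L(h)}L\leq-m^*+4\gep+O(\rho)\,,\qquad
\mu^-_{L,h}(\sigma_o)\leq\bar m+O(\rho)\,.
$$
Since $\gep$ can be taken arbitrarily small and $\bar m<\nu_h^+(\sigma_o)$,
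part~(1) follows.\qed

\section{Proof of Theorem~\ref{thm_mid}}

Let $\mu^\pm_{[p,q]}$ be the largest and smallest Gibbs states on the layers
$p,\dots,q$, when the spins below are frozen to $+1$ and the spins above to $-1$.
We regard them as measures on the whole lattice, and write $\preceq$ for
stochastic domination. Note that $\mu^\pm_{[p,q]}$ is a translate of
$\mu^\pm_{q-p+1,1}$.

We start with frozen walls. The point is that raising the lower wall by one layer
outweighs any change of the lateral boundary condition.

\begin{lem}\label{lem_slide}
For all $L\geq2$, $\ \mu^+_{[1,L]}\preceq\mu^-_{[2,L]}$.
\end{lem}

\begin{proof}
Add a field $s\geq0$ on layer $1$ of the system $[1,L]$, and let $\lambda_s^\pm$
be the largest and smallest Gibbs states. The finite volume pressures per unit
area, with plus or minus lateral boundary condition, are convex in $s$ and have
the same limit. By FKG their derivatives converge to
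$\beta\lambda_s^+(\sigma_o)$ and $\beta\lambda_s^-(\sigma_o)$, respectively. Fix
$s>0$ at which the limiting pressure is differentiable. Then $\lambda_s^+$ and
$\lambda_s^-$ have the same magnetization on layer $1$.

Let $x$ be in one of the layers $1,\dots,L-1$, and let $y$ be the site above it.
The DLR equations give $\lambda_s^\pm(\sigma_x)=\lambda_s^\pm(\varphi_x)$, where
$$
\varphi_x=\tanh\beta\Bigl(s1_{\{x_d=1\}}+\sum_{z:\,|z-x|=1}\sigma_z\Bigr)\,.
$$
For some $\alpha>0$ the function $\varphi_x-\alpha\sigma_y$ is increasing. As
$\lambda_s^-\preceq\lambda_s^+$, we get
$$
\lambda_s^+(\sigma_x)-\lambda_s^-(\sigma_x)
\geq\alpha\bigl(\lambda_s^+(\sigma_y)-\lambda_s^-(\sigma_y)\bigr)\geq0\,.
$$
By induction on the layer, the two states have the same magnetization at every
site. Since they are stochastically ordered, they coincide. Therefore
$$
\mu^+_{[1,L]}=\lambda_0^+\preceq\lambda_s^+=\lambda_s^-\preceq\mu^-_{[2,L]}\,.
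$$
The first domination is monotonicity in the field. The second follows by
conditioning layer $1$ to be plus in finite volume.
\end{proof}

Summing over a vertical line, we obtain
\begin{equation}\label{eq_sum}
1-M_{L-1}(1)-M_L(1)=\sum_{k=1}^L
\Bigl(\mu^-_{[2,L]}(\sigma_{(0,k)})-\mu^+_{[1,L]}(\sigma_{(0,k)})\Bigr)\,,
\end{equation}
and every term on the right is nonnegative. This is the first claim of part~(1).
For the second, put $v_k=\nu_1^+(\sigma_{(0,k)})$ for $k\geq1$, and $v_0=1$. By
Theorem~\ref{thm_loc}(2), the $k$th term in \eqref{eq_sum} tends to
$v_{k-1}-v_k$ as $L\to\infty$. Keeping only the first $n$ terms gives
$$
\limsup_{L\to\infty}\,\bigl(M_{L-1}(1)+M_L(1)\bigr)\leq v_n\,.
$$
Finally $v_n\to m^*$, because $v_n$ is the magnetization with plus boundary
condition in a region that increases to $\bbZ^d$. This proves part~(1).

\medskip
For part~(2) we compare a wall of strength $h$ with a frozen wall placed further
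away. Let $\pi_n$ be the largest Gibbs state on the layers $1,\dots,n$ with plus
spins on both sides, and define $h_n$ by
$$
e^{-2\beta h_n}=\pi_n\bigl(e^{-2\beta\sigma_o}\bigr)\,.
$$
As $n\to\infty$, $\pi_n$ decreases to $\nu_1^+$, so $h_n$ decreases to $h_*$.

\begin{lem}\label{lem_recede}
If $h\geq h_n$ and $L\geq2$, then $\mu^+_{L,h}\preceq\mu^+_{[2,L+n]}$ on the
layers $1,\dots,L$.
\end{lem}

\begin{proof}
We work above a finite box of $\bbZ^{d-1}$, with plus lateral boundary
condition. Conditioning layer $1$ of the film to be plus gives a stochastically
larger measure, which we call $\lambda$. Let $\xi$ be the configuration in
layer $L$. Let $W(\xi)$ be the partition function of the layers $L+1,\dots,L+n$,
with $\xi$ below, minus spins above and plus spins on the sides. The marginal on
the layers $1,\dots,L$ of the finite volume version of $\mu^+_{[2,L+n]}$ has a
density with respect to $\lambda$ proportional to
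$$
R(\xi)=W(\xi)\exp\Bigl(\beta h\sum_x\xi_x\Bigr)\,.
$$
By FKG it suffices to show that $R$ is increasing.

Suppose that $\xi_x=-1$, and let $y$ be the site above $x$. Changing $\xi_x$ to
$+1$ multiplies $W$ by the expectation of $e^{2\beta\sigma_y}$ in the $n$ extra
layers, with boundary condition $\xi$. By box comparison, this measure dominates
the smallest Gibbs state of the infinite slab with minus spins on both sides,
which is the spin flip of a translate of $\pi_n$. The expectation is thus at
least $e^{-2\beta h_n}$. Hence $R$ is multiplied by at least
$e^{2\beta(h-h_n)}\geq1$. We conclude by letting the box increase to
$\bbZ^{d-1}$.
\end{proof}

Given $h>h_*$, choose $n\geq1$ with $h_n\leq h$. By Lemma~\ref{lem_recede} and
part~(1), for every $L\geq2$,
$$
M_L(h)\leq1+\sum_{k=2}^L\mu^+_{[2,L+n]}(\sigma_{(0,k)})
\leq1+M_{L+n-1}(1)+n\leq n+2\,.
$$
This proves part~(2).\qed

\end{document}
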